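\documentclass[a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\newtheorem{thm}{Theorem}[section]
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exm}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\sHom}{\underline{\operatorname{Hom}}}
\newcommand{\Ext}{\operatorname{Ext}}
\newcommand{\GP}{\mbox{-}\mathrm{GProj}}
\newcommand{\Gp}{\mbox{-}\mathrm{Gproj}}
\newcommand{\sGP}{\mbox{-}\underline{\mathrm{GProj}}}
\newcommand{\sGp}{\mbox{-}\underline{\mathrm{Gproj}}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathbf{F}}
\newcommand{\LL}{\mathsf{L}}
\newcommand{\RR}{\mathsf{R}}

\begin{document}
\title[Gorenstein-projective modules over monomial algebras]{The Gorenstein-projective modules over an arbitrary monomial algebra}
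\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We classify, up to projective summands, all Gorenstein-projective modules over a monomial algebra, with no finiteness condition on the quiver, the relations or the modules. We determine their stable category, also with coefficients in a regular ring of finite dimension. An example shows that the projective summands cannot be cancelled.
\end{abstract}

\maketitle

\section{Introduction}

Let $A=kQ/I$ be a monomial algebra over a field $k$, that is, a path algebra modulo an ideal generated by paths of length at least two. We study the Gorenstein-projective $A$-modules in the sense of \cite{ABr,EJ}. Modulo projective modules they form a triangulated category. For a Gorenstein ring, the finitely generated part of this category is the singularity category \cite{Buc}.

Suppose first that $A$ is finite-dimensional. Following work on Nakayama algebras \cite{Rin} and gentle algebras \cite{Kal}, Chen, Shen and Zhou \cite[Theorem 4.1]{CSZ} proved that the finitely generated indecomposable non-projective Gorenstein-projective modules are the left ideals $Ap$ generated by perfect paths. Lu and Zhu \cite{LZ} studied the graded stable category when $A$ is Gorenstein. The most complete result known to us is that of Honma and Usui \cite{HU}, who identify the stable category with that of a selfinjective Nakayama algebra.

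The classification in \cite{CSZ} rests on the theorem of Zimmermann Huisgen \cite[Theorem I]{Zim} that second syzygies are direct sums of left ideals generated by paths. That theorem allows infinitely generated modules, but it uses projective covers and the nilpotency of the arrow ideal. Both are lost already for $k[x,y]/(xy)$. One can restore Nakayama's lemma by working with graded modules, as is done in \cite{Bou} for quadratic monomial algebras, but this leaves out the ungraded modules.

We remove all finiteness hypotheses. The quiver and the set of relations may be infinite, oriented cycles need not be nilpotent, and modules need be neither graded nor finitely generated. Our main result is that an $A$-module $M$ is Gorenstein-projective if and only if
\[
M\oplus P\;\simeq\; P'\oplus\bigoplus_{p\ \mathrm{perfect}}Ap^{(\kappa_p)}
\]
for some projective modules $P,P'$, and that $M$ determines the cardinals $\kappa_p$. Perfect paths are now defined by doubly infinite sequences of perfect pairs, which need not be periodic. In particular, the bijection of \cite{CSZ} between perfect paths and indecomposable objects of the stable category holds for every monomial algebra.

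The paper is arranged as follows. Sections 2 and 3 contain preliminaries on Gorenstein-projective modules and perfect pairs. In Section 4, which is the main step, we extend the theorem of \cite{Zim} to all monomial algebras, up to a free summand; see Theorem \ref{thm:syz}. The classification is Theorem \ref{thm:main} in Section 5. In Section 6 we extend the theorem of \cite{HU}, by means of an explicit exact functor; see Theorem \ref{thm:stable}. Besides stable categories of selfinjective Nakayama algebras, derived categories of type $\mathbb A$ now occur as blocks.

The last two sections deal with two possible strengthenings. In Section 7 we replace $k$ by a commutative noetherian ring of finite Krull dimension. The description of the stable category persists for all monomial algebras exactly when this ring is regular; see Theorem \ref{thm:coeff}. One would also like to cancel $P$ in the formula above. This is possible if each $e_iAe_i$ is finite-dimensional, by Corollary \ref{cor:local}, but Section 8 shows that it is impossible in general. Over $k\langle x,y\rangle/(x^2y^2)$ there is a projective module which is not free. Over a monomial algebra with three generators and two relations there is an indecomposable non-projective Gorenstein-projective module which is not isomorphic to any $Ap$.

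\section{Gorenstein-projective modules and stable isomorphisms}

This section fixes our conventions and lists some standard facts.

Let $A=\bigoplus_{i,j}e_iAe_j$ be an algebra with a possibly infinite family of orthogonal idempotents $e_i$. A module is a left module $M$ with $M=\bigoplus_ie_iM$. It is \emph{free} if it is a direct sum of modules $Ae_i$. We write $\sHom_A(X,Y)$ for the homomorphisms modulo those which factor through a projective module. If the modules $X_\lambda$ are finitely generated, then
\begin{equation}\label{eq:sums}
\sHom_A\Big(\bigoplus_\lambda X_\lambda,\bigoplus_\mu Y_\mu\Big)=\prod_\lambda\bigoplus_\mu\sHom_A(X_\lambda,Y_\mu).
\end{equation}

We write $X\sim Y$ if $X$ and $Y$ are isomorphic in the stable category. Equivalently, $X\oplus P\simeq Y\oplus P'$ with $P,P'$ projective. Indeed, if $X\to Y$ is a stable isomorphism and $P\to Y$ is an epimorphism from a projective module, then $X\oplus P\to Y$ is a split epimorphism with projective kernel. Thus $P,P'$ can be chosen finitely generated if $X,Y$ are. Alternatively, they can be chosen free, by Eilenberg's swindle. By Schanuel's lemma, the syzygies of a module are well defined up to $\sim$.

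An acyclic complex $T$ of projective modules is \emph{totally acyclic} if $\Hom_A(T,P)$ is acyclic for all projective $P$. The cocycles $Z^n(T)$ of such complexes are the \emph{Gorenstein-projective} modules, and they form the category $A\GP$. Requiring all terms of $T$ to be finitely generated gives the subcategory $A\Gp$. For finite-dimensional $A$, this subcategory is the one considered in \cite{CSZ}.

The category $A\GP$ is closed under extensions, direct sums and direct summands \cite[Theorem 2.5]{Holm}. It is a Frobenius category whose projective objects are the projective modules. The usual proofs of these facts do not need a unit in $A$. Hence the stable category $A\sGP$ is triangulated, with translation inverse to the syzygy functor \cite[Chapter I.2]{Hap}, and so is $A\sGp$. A projective summand $P$ of a cocycle of a totally acyclic complex splits off as a contractible summand $P\xrightarrow{1}P$ of the complex. So a finitely generated module which is stably isomorphic to a module in $A\Gp$ lies in $A\Gp$.

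\section{Monomial algebras and perfect paths}

In this section we adapt the perfect pairs of \cite{CSZ} to our setting, and prove a uniqueness statement for direct sums in the stable category.

Let $Q$ be any quiver. A path $p$ has starting vertex $s(p)$, terminating vertex $t(p)$ and length $|p|$. The product $pq$ is defined when $s(p)=t(q)$, and this condition is understood whenever we write a product of paths. We call $p$ a \emph{left factor} and $q$ a \emph{right factor} of $pq$.

From now on $A=kQ/I$, where $I$ is generated by any set of paths of length at least two. A path is \emph{zero} if it lies in $I$, and the nonzero paths form a basis of $A$. A \emph{relation} is a zero path all of whose proper subpaths are nonzero. The set of relations is denoted by $\F$.

Let $p$ be a nonzero path. Let $\LL(p)$ be the set of nonzero paths $q$ such that $qp=0$ and $q'p\neq0$ for all proper right factors $q'$ of $q$. Dually, $\RR(p)$ is the set of nonzero paths $q$ such that $pq=0$ and $pq'\neq0$ for all proper left factors $q'$ of $q$. Inspecting the path bases gives an exact sequence
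\begin{equation}\label{eq:syz}
0\longrightarrow\bigoplus_{q\in\LL(p)}Aq\longrightarrow Ae_{t(p)}\xrightarrow{\ \cdot p\ }Ap\longrightarrow0.
\end{equation}

\begin{defn}
A pair $(p,q)$ of nonzero nontrivial paths is \emph{perfect} if $\RR(p)=\{q\}$ and $\LL(q)=\{p\}$. A sequence $(p_n)_{n\in\Z}$ is \emph{perfect} if all pairs $(p_{n-1},p_n)$ are perfect, and its members are called \emph{perfect paths}. A path $p_0$ is \emph{left perfect} if there are perfect pairs $(p_{n-1},p_n)$ for all $n\leq0$.
\end{defn}

If $(p,q)$ is perfect, then $pq\in\F$, and each of $p,q$ determines the other. So a perfect sequence is determined by $p_0$. If $\F$ is finite, there are finitely many perfect pairs and every perfect sequence is periodic. For finite-dimensional $A$ we therefore recover \cite[Definition 3.7]{CSZ}.

An \emph{overlap} of $(p,q)$ is a nonzero path of length less than $|p|+|q|$ which has $p$ as a left factor and $q$ as a right factor. The next lemma is the analogue of \cite[Lemmas 2.3 and 3.6]{CSZ}.

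\begin{lem}\label{lem:hom}
Let $(r,p)$ be a perfect pair and let $q$ be a nonzero path, possibly trivial. Evaluation at $p$ identifies $\Hom_A(Ap,Aq)$ with $pA\cap Aq$. The overlaps of $(p,q)$ give a basis of $\sHom_A(Ap,Aq)$.
\end{lem}

\begin{proof}
By \eqref{eq:syz}, the homomorphisms correspond to the elements of $e_{t(p)}Aq$ killed by $r$. Since $\RR(r)=\{p\}$, these form the space $pA\cap Aq$. A homomorphism factors through a projective module if and only if it lifts to $Ae_{t(q)}$, that is, if and only if it corresponds to an element of $pAq$. The nonzero paths in $pA\cap Aq$ outside $pAq$ are the overlaps.
\end{proof}

\begin{lem}\label{lem:ext}
Let $p$ be a nonzero path with $\Ext^n_A(Ap,Ae_i)=0$ for all $n\geq1$ and all $i$. Then either $\LL(p)$ is empty, or $\LL(p)=\{q\}$ with $q$ left perfect.
\end{lem}

\begin{proof}
Let $q\in\LL(p)$ and $e=e_{t(p)}$. By the vanishing of $\Ext^1$, every homomorphism from the left term of \eqref{eq:syz} to some $Ae_i$ is a right multiplication. If $q'$ were another element of $\LL(p)$, there would be $z\in eAe$ with $qz=q$ and $q'z=0$. The coefficient of $e$ in $z$ would then be both $1$ and $0$. Hence $\LL(p)=\{q\}$.

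Let $u$ be a nonzero path with $t(u)=t(q)$ and $ru=0$ for all $r\in\LL(q)$. Then $q\mapsto u$ defines a homomorphism $Aq\to Ae_{s(u)}$. It is a right multiplication, so $q$ is a left factor of $u$. In particular $u$ cannot be trivial, which shows that $\LL(q)$ is not empty.

The syzygy $Aq$ inherits the vanishing hypothesis. By the first paragraph $\LL(q)=\{r\}$ for some $r$, and by the second $\RR(r)=\{q\}$. So $(r,q)$ is perfect. Now repeat the argument with $q$ in place of $p$.
\end{proof}

\begin{lem}\label{lem:unique}
Suppose that $\bigoplus_pAp^{(\kappa_p)}\sim\bigoplus_pAp^{(\kappa'_p)}$, where $p$ runs over the left perfect paths. Then $\kappa_p=\kappa'_p$ for all $p$. In particular, $Ap$ is not projective if $p$ is left perfect.
\end{lem}

\begin{proof}
Fix a left perfect path $p$. For an endomorphism $h$ of $Ap$, let $\epsilon(h)$ be the coefficient of $p$ in $h(p)$. For a module $X$ put
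\[
V(X)=\Hom_A(Ap,X)\big/\{g\mid \epsilon(hg)=0\text{ for all }h\colon X\to Ap\}.
\]
This functor commutes with direct sums, because $Ap$ is cyclic.

Let $q$ be left perfect or trivial. By Lemma \ref{lem:hom}, the homomorphisms $Ap\to Aq$ and $Aq\to Ap$ are spanned by maps $g,h$ with $g(p)=pa\in Aq$ and $h(q)=qb\in Ap$, where $a,b$ are paths. We have $hg(p)=pab$. So $\epsilon(hg)\neq0$ forces $a$ and $b$ to be trivial, and then $p=q$. Therefore $V(Ap)=k$, and $V(Aq)=0$ for $q\neq p$. Thus $V$ vanishes on projective modules, and applying it gives $\kappa_p=\kappa_p'$.
\end{proof}

\section{The second syzygies over a monomial algebra}

The aim of this section is the following extension of \cite[Theorem I]{Zim}.

\begin{thm}\label{thm:syz}
Let $A$ be any monomial algebra, and let $K$ be the kernel of a homomorphism between projective modules. Then there is a free module $P$ such that $K\oplus P$ is isomorphic to a direct sum of modules $Ap$, where the $p$ are nonzero paths.
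\end{thm}

\begin{proof}
Let $M$ be the cokernel of the homomorphism. Proposition \ref{prop:syz} below gives another projective presentation of $M$, whose kernel $W$ is a direct sum of the required form. We have $K\sim W$ by Schanuel's lemma, so $K\oplus P\simeq W\oplus P'$ with $P,P'$ free.
\end{proof}

Without Nakayama's lemma, elements which generate a module modulo the arrow ideal need not generate it. Instead of choosing generators of $W$, we construct an isomorphism by a recursion, and the next lemma makes this recursion terminate.

Fix a module $M$. For a nontrivial path $w$, let $w'$ be obtained by deleting its leftmost arrow. For any path $w$, zero or not, put
\[
D_w=\sum_{c\,:\ wc\in I}cM\ \subseteq\ e_{s(w)}M,
\]
where $c$ runs over paths. Then $D_w=0$ if $w$ is trivial, and $D_w=e_{s(w)}M$ if $w$ is zero. If $w$ is nontrivial, then $D_{w'}\subseteq D_w$. Below, $\alpha$ runs over the arrows with $t(\alpha)=s(w)$. If $w$ is nonzero, all the paths $c$ above are nontrivial, so there is a surjection
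\[
\mu_w\colon\bigoplus_\alpha D_{w\alpha}\longrightarrow D_w,\qquad (x_\alpha)\longmapsto\sum_\alpha\alpha x_\alpha.
\]

\begin{lem}\label{lem:sections}
There are filtrations $0=G_w^{-1}\subseteq G^0_w\subseteq G^1_w\subseteq\cdots$ with union $D_w$ for all paths $w$, and linear sections $\sigma_w$ of $\mu_w$ for all nonzero paths $w$, such that
\begin{enumerate}
\item $\sigma_w$ extends $\sigma_{w'}$ if $w$ is nontrivial;
\item $\sigma_w(G^n_w)\subseteq\bigoplus_\alpha G^{n-1}_{w\alpha}$ for all $n\geq0$.
\end{enumerate}
\end{lem}

\begin{proof}
For nontrivial $w$ and $n\geq-1$ put
\[
D^n_w=D_{w'}+\sum_{wc\in I,\ |c|\leq n}cM.
\]
These spaces increase from $D_w^{-1}=D_{w'}$, and their union is $D_w$. Note that $(w\alpha)'=w'\alpha$. If $w$ is nonzero, then $D_{w'}=\sum_\alpha\alpha D_{w'\alpha}$, and hence
\begin{equation}\label{eq:D}
D^0_w=D^{-1}_w,\qquad D^n_w=\sum_\alpha\alpha D^{n-1}_{w\alpha}\quad(n\geq0).
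\end{equation}

We choose complements $D^n_w=D^{n-1}_w\oplus C^n_w$ by induction on $n\geq0$, for all nontrivial $w$ at once. If $n=0$ or $w$ is zero, the choice is arbitrary. Otherwise \eqref{eq:D} gives
\[
D^n_w=\sum_\alpha\alpha\big(D^{n-2}_{w\alpha}+C^{n-1}_{w\alpha}\big)=D^{n-1}_w+\sum_\alpha\alpha C^{n-1}_{w\alpha},
\]
and we choose $C^n_w$ inside $\sum_\alpha\alpha C^{n-1}_{w\alpha}$. Now $D_w=D_{w'}\oplus\bigoplus_{n\geq0}C^n_w$, and $C_w^0=0$ if $w$ is nonzero.

We define $G_w^n$ and $\sigma_w$ by induction on $|w|$. For trivial $w$ they are zero. For nontrivial $w$ put $G^n_w=G^n_{w'}+C^0_w+\dots+C^n_w$. If $w$ is also nonzero, let $\sigma_w$ be $\sigma_{w'}$ on $D_{w'}$. On $C^n_w$, for $n\geq1$, let it be a linear lifting with values in $\bigoplus_\alpha C^{n-1}_{w\alpha}$, which exists by the choice of $C^n_w$. Then (1) holds. Property (2) follows by induction, since $G^{n-1}_{w'\alpha}\subseteq G^{n-1}_{w\alpha}$.
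\end{proof}

Put $V_i=\bigoplus_{t(\alpha)=i}e_{s(\alpha)}M$. The standard free presentation of $M$ is
\[
\bigoplus_iAe_i\otimes_kV_i\xrightarrow{\ d\ }\bigoplus_iAe_i\otimes_ke_iM\longrightarrow M\longrightarrow0,
\]
where $d(w\otimes(x_\alpha))=\sum_\alpha(w\alpha\otimes x_\alpha-w\otimes\alpha x_\alpha)$.

\begin{prop}\label{prop:syz}
The kernel $W$ of $d$ is isomorphic to a direct sum of modules $Ap$, where the $p$ are nonzero paths.
\end{prop}

\begin{proof}
For nonzero $w$ let $U_w=\operatorname{Ker}\mu_w\subseteq V_{s(w)}$. If $w$ is nontrivial, then $U_{w'}\subseteq U_w$, and we choose a complement $X_w$ of $U_{w'}$ in $U_w$. For trivial $w$ put $X_w=U_w$. Then $U_w$ is the direct sum of the $X_p$ over the right factors $p$ of $w$. Hence
\[
W'=\bigoplus_{w\neq0}w\otimes U_w=\bigoplus_{p\neq0}Ap\otimes X_p
\]
is a submodule of the domain of $d$. We show that $W\simeq W'$.

Write an element of the domain of $d$ as a finite sum $y=\sum_{w\neq0}w\otimes(y_{w\alpha})_\alpha$, with $y_{w\alpha}\in e_{s(\alpha)}M$. The index $w\alpha$ may be a zero path. Set $y_w=0$ for trivial $w$. Then $y\in W$ if and only if
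\begin{equation}\label{eq:tree}
y_w=\sum_\alpha\alpha y_{w\alpha}\qquad\text{for all nonzero paths }w.
\end{equation}
In this case $y_u\in D_u$ for every index $u$, by descending induction on $|u|$. So we have a linear map
\[
\Phi\colon W\longrightarrow W',\qquad \Phi(y)=y-\sum_{w\neq0}w\otimes\sigma_w(y_w).
\]

This map commutes with the idempotents $e_i$. Let $\beta$ be an arrow. We have $(\beta y)_{\beta w}=y_w$ if $\beta w$ is nonzero, and $(\beta y)_u=0$ if $\beta$ is not a left factor of $u$. Since $y_w\in D_w$, Lemma \ref{lem:sections}(1) gives $\sigma_{\beta w}(y_w)=\sigma_w(y_w)$. Thus $\Phi(\beta y)=\beta\Phi(y)$, and $\Phi$ is $A$-linear.

Let $0\neq y\in W$, and take a shortest $w$ with $(y_{w\alpha})_\alpha\neq0$. Then $y_w=0$, so the component of $\Phi(y)$ at $w$ is nonzero. Hence $\Phi$ is injective.

Finally let $w$ be nonzero and $x=(x_\alpha)\in U_w$. Put $y_{w\alpha}=x_\alpha$. For the nonzero paths $u$ having $w$ as a proper left factor, define recursively $(y_{u\alpha})_\alpha=\sigma_u(y_u)$. Let all other coordinates be zero. Each step of the recursion produces finitely many nonzero coordinates. There is an $n$ with $x_\alpha\in G^n_{w\alpha}$ for all $\alpha$, so by Lemma \ref{lem:sections}(2) only zeros are produced from step $n+1$ on. Thus $y$ has finite support. It satisfies \eqref{eq:tree}, and $\Phi(y)=w\otimes x$. Hence $\Phi$ is surjective.
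\end{proof}

\section{The classification of the Gorenstein-projective modules}

We come to the main result. The symbol $\operatorname{ind}$ denotes the set of isoclasses of indecomposable objects.

\begin{thm}\label{thm:main}
Let $Q$ be any quiver, let $I$ be generated by any set of paths of length at least two, and let $A=kQ/I$.
\begin{enumerate}
\item A module $M$ is Gorenstein-projective if and only if $M\sim\bigoplus_pAp^{(\kappa_p)}$ for some cardinals $\kappa_p$, where $p$ runs over the perfect paths. These cardinals are determined by $M$.
\item If such a module $M$ is finitely generated, then $\sum_p\kappa_p$ is finite and $M\in A\Gp$.
\item The assignment $p\mapsto Ap$ is a bijection
\[
\{\text{perfect paths in }A\}\longrightarrow\operatorname{ind}A\sGp=\operatorname{ind}A\sGP.
\]
\end{enumerate}
\end{thm}

\begin{proof}
Statement (1) follows from Proposition \ref{prop:main} below and Lemma \ref{lem:unique}. If $M$ is finitely generated, a stable isomorphism from $M$ to the direct sum has image in a finite partial sum. The projection onto any other summand is then stably zero, which is impossible since $Ap$ is not projective. So the sum is finite, and (2) follows from Proposition \ref{prop:main}(1) and the last sentence of Section 2. Statement (3) follows from (1) and (2).
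\end{proof}

\begin{prop}\label{prop:main}
Let $A$ be a monomial algebra.
\begin{enumerate}
\item If $p$ is perfect, then $Ap\in A\Gp$.
\item Let $T$ be an acyclic complex of projective modules such that every $\Hom_A(T,Ae_i)$ is acyclic. Then each cocycle of $T$ is stably isomorphic to a direct sum of modules $Ap$ with $p$ perfect.
\end{enumerate}
\end{prop}

\begin{proof}
(1) We argue as in \cite{CSZ}. Let $(p_n)$ be the perfect sequence with $p_0=p$. The complex
\[
T_p\colon\quad\cdots\longrightarrow Ae_{t(p_n)}\xrightarrow{\ \cdot p_n\ }Ae_{t(p_{n+1})}\longrightarrow\cdots
\]
is acyclic because $\LL(p_n)=\{p_{n-1}\}$, and $Ap$ is one of its cocycles. The dual complex $T_p^*$ consists of the right modules $e_{t(p_n)}A$ and the left multiplications by the $p_n$. It is acyclic because $\RR(p_n)=\{p_{n+1}\}$. So $\Hom_A(T_p,P)=T_p^*\otimes_AP$ is acyclic for projective $P$.

(2) Put $Z^n=Z^n(T)$, so that $Z^n$ is a syzygy of $Z^{n+1}$. By Theorem \ref{thm:syz}, $Z^{n+1}$ is stably isomorphic to a direct sum of modules $Ap$. All of these satisfy the hypothesis of Lemma \ref{lem:ext}. Taking syzygies by \eqref{eq:syz}, we find that $Z^n$ is stably isomorphic to a direct sum of modules $Aq$ with $q$ left perfect. This holds for every $n$. By Lemma \ref{lem:unique}, the set $\mathcal S^n$ of left perfect paths which occur is well defined.

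Now take syzygies in this new decomposition of $Z^{n+1}$. We obtain a decomposition of $Z^n$ into modules $Ar$, where $(r,q)$ is perfect and $q\in\mathcal S^{n+1}$. These $r$ are left perfect. By uniqueness, for every $r\in\mathcal S^n$ there is $q\in\mathcal S^{n+1}$ such that $(r,q)$ is perfect. Iterating, we extend the sequence of $r$ indefinitely to the right. So $r$ is perfect.
\end{proof}

Under a mild condition the projective summands can be cancelled. It holds for all finite-dimensional algebras, and for all quivers without oriented cycles.

\begin{cor}\label{cor:local}
Assume that each $e_iAe_i$ is finite-dimensional. Then every Gorenstein-projective module is isomorphic to a direct sum of modules $Ap$ with $p$ trivial or perfect.
\end{cor}

\begin{proof}
For such $p$, the endomorphisms of $Ap$ are right multiplications by elements of $e_{s(p)}Ae_{s(p)}$. They form a finite-dimensional positively graded algebra with $k$ in degree zero, hence a local algebra. By Theorem \ref{thm:main}, a Gorenstein-projective module is a summand of a direct sum of these $Ap$. A summand of a direct sum of countably generated modules with local endomorphism rings is again a direct sum of copies of these modules \cite[Theorem 1]{War}.
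\end{proof}

\begin{cor}
Over any monomial algebra, $E\otimes_AT$ is acyclic for each injective right module $E$ and each totally acyclic complex $T$. In particular, Gorenstein-projective modules are Gorenstein-flat.
\end{cor}

\begin{proof}
The complex $E\otimes_AT_p=\Hom_{A^{\rm op}}(T_p^*,E)$ is acyclic, so $\operatorname{Tor}_1^A(E,Ap)=0$ for perfect $p$. By Theorem \ref{thm:main}, $\operatorname{Tor}_1^A(E,Z^n(T))=0$ for all $n$.
\end{proof}

\section{The stable category}

In this section we determine $A\sGP$ as a triangulated category. For finite-dimensional algebras and modules this was done in \cite{HU}, by studying overlapping perfect paths and then using graded tilting theory and orbit categories. We also start from overlaps, and we use a version of the function on vertices from \cite{Gus,Rin}.

A \emph{line} is a doubly infinite path $\omega=\cdots\omega_{-1}\omega_0\omega_1\cdots$ in $Q$, where the $\omega_j$ are arrows. For integers $a\leq b$ we write $[a,b]=\omega[a,b]=\omega_{a+1}\cdots\omega_b$. An integer $a$ is \emph{regular} if there is an increasing sequence $(a_n)_{n\in\Z}$ with $a_0=a$ and $[a_n,a_{n+1}]\in\F$ for all $n$. No relation is a proper subpath of another. Hence the sequence is unique, and $f(a)=a_1$ defines an order-preserving bijection of the set of regular integers. We call $\{f^n(a)\mid n\in\Z\}$ the \emph{orbit} of $a$.

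\begin{defn}
Let $\omega$ be a line and $c<d$. The interval $\{c+1,\dots,d\}$ is an \emph{exit} if $[c,d]\beta v\in\F$ for some arrow $\beta\neq\omega_{d+1}$ and some path $v$. The interval $\{c,\dots,d-1\}$ is an \emph{entrance} if $v\beta[c,d]\in\F$ for some arrow $\beta\neq\omega_c$ and some path $v$. Two regular integers are \emph{equivalent} if their orbits meet the same exits and the same entrances. A \emph{frame} $(\omega,S)$ is a line together with an equivalence class $S$ containing at least two orbits.
\end{defn}

\begin{lem}\label{lem:frame}
Let $a<b<f(a)$ be regular. Put $a_{2n}=f^n(a)$ and $a_{2n+1}=f^n(b)$. Then the paths $p_n=[a_n,a_{n+1}]$ form a perfect sequence if and only if $a$ and $b$ are equivalent.
\end{lem}

\begin{proof}
The sequence $(a_n)$ is strictly increasing and $p_np_{n+1}\in\F$. So $p_{n+1}\in\RR(p_n)$ and $p_n\in\LL(p_{n+1})$. We claim that $\RR(p_n)\neq\{p_{n+1}\}$ if and only if some exit contains $a_{n+1}$, but neither $a_n$ nor $a_{n+2}$.

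Let $u\in\RR(p_n)$ be different from $p_{n+1}$. Neither path is a left factor of the other. So $u=[a_{n+1},d]\beta v$ with $a_{n+1}\leq d<a_{n+2}$ and $\beta\neq\omega_{d+1}$. By the minimality of $u$, some relation is a right factor of $p_nu$. It is longer than the nonzero path $u$, so it equals $[c,d]\beta v$ with $a_n\leq c<a_{n+1}$. This gives the exit. Conversely, given such an exit, the path $u=[a_{n+1},d]\beta v$ is a proper right factor of a relation, hence nonzero. We have $p_nu=0$, and $p_{n+1}$ is not a left factor of $u$. The claim follows.

Dually, $\LL(p_{n+1})\neq\{p_n\}$ if and only if some entrance contains $a_{n+1}$, but neither $a_n$ nor $a_{n+2}$. To conclude, note that an interval meets just one of the two orbits if and only if it contains exactly one $a_n$.
\end{proof}

Every perfect sequence arises as in the lemma, from the line obtained by concatenating its members. Since a perfect path determines its sequence, $(\omega,S,a,b)\mapsto[a,b]$ is a bijection
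\begin{equation}\label{eq:place}
\left\{\begin{array}{c}\text{frames }(\omega,S)\text{ with }a,b\in S,\\ a<b<f(a),\text{ up to translation}\end{array}\right\}\longrightarrow\{\text{perfect paths}\}.
\end{equation}

\begin{lem}\label{lem:overlap}
Let $p=[a,b]$ be as in \eqref{eq:place}, let $q$ be perfect, and let $u$ be an overlap of $(p,q)$. Then $q=[a',b']$ and $u=[a,b']$ for some $a',b'\in S$ with $a\leq a'<b\leq b'<f(a)$.
\end{lem}

\begin{proof}
Let $p_n=\omega[a_n,a_{n+1}]$ be as in Lemma \ref{lem:frame}. Write the perfect sequence of $q=q_0$ as $q_n=\omega'[b_n,b_{n+1}]$, where the line $\omega'$ is indexed so that $b_1=a_0+|u|$. Let $(H_n)$ be the following statement:
\[
a_n\leq b_n<a_{n+1}\leq b_{n+1},\qquad\omega[b_n,a_{n+1}]=\omega'[b_n,a_{n+1}],
\]
and the path $u_n=p_n\,\omega'[a_{n+1},b_{n+1}]$ is nonzero. Then $(H_0)$ holds, with $u_0=u$.

Assume $(H_n)$. The path $v=\omega'[a_{n+1},b_{n+2}]$ is a proper right factor of the relation $q_nq_{n+1}$, which in turn is a right factor of $p_nv$. So $v\neq0$ and $p_nv=0$, and therefore $p_{n+1}$ is a left factor of $v$. This means that $a_{n+2}\leq b_{n+2}$ and that the two lines agree between $a_{n+1}$ and $a_{n+2}$. Moreover $b_{n+1}<a_{n+2}$, for otherwise $p_np_{n+1}$ would be a left factor of $u_n$. Thus $(H_{n+1})$ holds, with $u_{n+1}=v$. The dual argument, applied to $\omega[a_{n-1},b_n]$ and $\LL(q_n)$, gives $(H_{n-1})$ and agreement between $b_{n-1}$ and $b_n$. Hence $(H_n)$ holds for all $n$, and $\omega=\omega'$.

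By Lemma \ref{lem:frame}, $b_0$ is equivalent to $b_1$. An exit or entrance which meets the orbit of $a_0$ also meets that of $a_1$. So it contains two consecutive terms $a_n,a_{n+1}$, and hence $b_n$. In the same way, if it meets the orbit of $b_0$, it contains some $b_n,b_{n+1}$, and hence $a_{n+1}$. Thus $b_0,b_1\in S$, and we take $a'=b_0$ and $b'=b_1$.
\end{proof}

For $n\geq0$ and $m\geq2$, let $N(n,m)$ be the monomial algebra with vertex set $\Z/n\Z$, arrows $\gamma_j\colon j+1\to j$, and all paths of length $m$ as relations. Its nonzero nontrivial paths are all perfect. Its modules are the $\Z/n\Z$-graded $k[X]/(X^m)$-modules. By the graded Jordan normal form, each is a direct sum of left ideals generated by paths. For $n\geq1$ the algebra is a selfinjective Nakayama algebra. For $n=0$ it is the repetitive algebra of the linearly oriented quiver $\mathbb A_{m-1}$, so its stable category of finitely generated modules is $\mathbf D^b(k\mathbb A_{m-1})$; see \cite[Chapter II]{Hap}.

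Let $(\omega,S)$ be a frame, and list the elements $z_j$ $(j\in\Z)$ of $S$ in increasing order. Then $f(z_j)=z_{j+m}$, where $m\geq2$ is the number of orbits in $S$. The translations preserving both $\omega$ and $S$ act on the indices $j$ through a subgroup $n\Z$, with $n\geq0$. We attach $N(n,m)$ to the frame. Choose one frame from each translation class, and let $N$ be the direct sum of the attached algebras.

Regard $N$ and $A$ as linear categories whose objects are the vertices. Then $\gamma_j\mapsto[z_j,z_{j+1}]$ defines a functor $\phi\colon N\to A$. Restriction $\phi^*$ along $\phi$ has a left adjoint $\phi_!$, with $\phi_!(Ne_j)=Ae_{\phi(j)}$.

\begin{thm}\label{thm:stable}
For any monomial algebra $A$, the functor $\phi_!$ is exact and induces triangle equivalences
\[
N\mbox{-}\underline{\rm Mod}\xrightarrow{\ \sim\ }A\sGP,\qquad N\mbox{-}\underline{\rm mod}\xrightarrow{\ \sim\ }A\sGp,
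\]
where $\mathrm{mod}$ stands for finitely generated modules. If $\F$ is finite, then $N$ is a finite product of finite-dimensional selfinjective Nakayama algebras.
\end{thm}

\begin{proof}
By \eqref{eq:place}, $\phi$ maps the nonzero nontrivial paths of $N$ bijectively onto the perfect paths of $A$. This gives the last assertion. By Lemma \ref{lem:frame}, $\phi$ preserves perfect pairs.

The module $\phi^*(Ae_i)$ has a basis of pairs $(j,u)$, with $j$ a vertex of $N$ and $u$ a nonzero path from $i$ to $\phi(j)$. Call $(j,u)$ primitive if $\phi(\gamma_j)$ is not a left factor of $u$. Each basis element is uniquely a path of $N$ times a primitive element. If $(j,u)$ is primitive and $\pi$ is a nonzero nontrivial path of $N$ starting at $j$, then $\phi(\pi)u\neq0$. Indeed, the unique element of $\RR(\phi(\pi))$ has $\phi(\gamma_j)$ as a left factor. So $\phi^*(Ae_i)$ is free on the primitive elements, and $\phi^*$ preserves projective modules. Dually, each right $N$-module $\bigoplus_je_iAe_{\phi(j)}$ is free. Since $e_i\phi_!(-)$ is the tensor product with this module, $\phi_!$ is exact. By adjunction, $\phi_!$ preserves totally acyclic complexes. It therefore induces a triangle functor $N\sGP\to A\sGP$ preserving direct sums.

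Let $\pi,\pi'$ be nonzero nontrivial paths of $N$. The presentations \eqref{eq:syz} show that $\phi_!(N\pi)=A\phi(\pi)$. The homomorphism $N\pi\to N\pi'$ given by an overlap $\tau\pi'$ is induced by right multiplication $Ne_{t(\pi)}\to Ne_{t(\pi')}$ by $\tau$. So $\phi_!$ sends it to the homomorphism given by the overlap $\phi(\tau\pi')$. Distinct overlaps of $(\pi,\pi')$ have images of distinct lengths. Every overlap of $(\phi(\pi),\phi(\pi'))$ is such an image, by Lemma \ref{lem:overlap} and the injectivity of $\phi$ on nonzero nontrivial paths. By Lemma \ref{lem:hom} we obtain
\begin{equation}\label{eq:ff}
\sHom_N(N\pi,N\pi')\xrightarrow{\ \sim\ }\sHom_A(A\phi(\pi),A\phi(\pi')).
\end{equation}

Every $N$-module is a direct sum of a free module and modules $N\pi$. Thus $N\sGP=N\mbox{-}\underline{\rm Mod}$, and our functor is fully faithful by \eqref{eq:sums} and \eqref{eq:ff}. By Theorem \ref{thm:main} it is dense, and so is its restriction to finitely generated modules.
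\end{proof}

\begin{exm}
Fix $m\geq2$ and an injection $\nu\colon\Z\to\mathbb N$. Put $h_j=xy^{\nu(j)}z$ and
\[
A=k\langle x,y,z\rangle/(h_jh_{j+1}\cdots h_{j+m-1}\mid j\in\Z).
\]
A perfect path is a proper left factor of a relation and a right factor of a relation. So it is a product of fewer than $m$ consecutive $h_j$. All these products are perfect, because a relation is determined by its first block $h_j$ and also by its last. Hence $N=N(0,m)$, and $A\sGp\simeq\mathbf D^b(k\mathbb A_{m-1})$. Here the quiver is finite, but no perfect sequence is periodic.
\end{exm}

\section{Monomial algebras over a commutative ring}

In this section we determine the coefficient rings, within a natural class, over which Theorem \ref{thm:stable} survives.

For a commutative ring $R$, let $A_R$ and $N_R$ be the $R$-algebras with the same quivers and relations as $A$ and $N$. Lemma \ref{lem:hom}, Proposition \ref{prop:main}(1) and the proof of Theorem \ref{thm:stable} up to \eqref{eq:ff} use only the path bases. They remain valid over $R$.

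\begin{thm}\label{thm:coeff}
Let $R$ be a commutative noetherian ring of finite Krull dimension. The following are equivalent.
\begin{enumerate}
\item The ring $R$ is regular.
\item For every quiver and every set of monomial relations, $\phi_!$ induces a triangle equivalence $N_R\sGP\to A_R\sGP$.
\end{enumerate}
\end{thm}

\begin{proof}
(1)$\Rightarrow$(2). The modules $A_Rp$ with $p$ perfect are compact in $A_R\sGP$, and the translation permutes them. We claim that they generate this category. The claim applies to $N_R$ as well. By \eqref{eq:ff}, $\phi_!$ then maps a set of compact generators, closed under translations, fully faithfully onto another one. Since it preserves direct sums, it is an equivalence by d\'evissage.

To prove the claim, let $T$ be a totally acyclic complex such that $\sHom(A_Rp,Z^n(T))=0$ for all $n$ and all perfect $p$. We must show that its cocycles are projective. The groups just mentioned are the cohomology groups of $\Hom(A_Rp,T)=pT$. So $T$ and $pT$ are acyclic complexes of projective $R$-modules. They are contractible over $R$, which has finite global dimension.

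Let $\ell$ be the residue field at a prime ideal of $R$, and put $T_\ell=\ell\otimes_RT$. Then $T_\ell$ and $pT_\ell=\ell\otimes_RpT$ are acyclic. A projective $A_\ell$-module has finite projective dimension over $A_R$, so $T_\ell$ is totally acyclic. By Theorem \ref{thm:main} and the acyclicity of all $pT_\ell$, the cocycles of $T_\ell$ are projective. Hence $\Hom_{A_R}(T,Y)$ is acyclic for every $A_\ell$-module $Y$.

Now let $Y$ be any $A_R$-module, and let $G$ be a bounded projective resolution of $\ell$ over $R$. The bounded complex $Y'=\bigoplus_i\Hom_R(G,e_iY)$ has $A_\ell$-modules as cohomology. By truncation, the complex
\[
\Hom_{A_R}(T,Y')\simeq\Hom_R\big(G,\Hom_{A_R}(T,Y)\big)
\]
is acyclic. The residue fields generate the derived category of $R$ as a localizing subcategory \cite[Theorem 2.8]{Nee}. It follows that $\Hom_{A_R}(T,Y)$ is acyclic. As $Y$ is arbitrary, the cocycles of $T$ are projective.

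(2)$\Rightarrow$(1). If $R$ is not regular, there is an acyclic complex $X$ of projective $R$-modules which is not contractible \cite[Section 3]{II}. Take $A_R=R\langle x,y\rangle/(x,y)^2$. It has no perfect paths, so $N_R=0$. Let $V$ be a free $R$-module of countably infinite rank, and choose an isomorphism $(g,h)\colon V\oplus V\to V$. Let $Y$ be the complex with $A_R\otimes_RV$ in each degree and differential $a\otimes v\mapsto ax\otimes g(v)+ay\otimes h(v)$.

For an $R$-module $W$, each term of $\Hom_{A_R}(Y,A_R\otimes_RW)$ is $H\oplus xH\oplus yH$, where $H=\Hom_R(V,W)$. The differential kills $xH\oplus yH$ and maps $H$ isomorphically onto $xH\oplus yH$. So this complex is contractible over $R$.

Put $T=X\otimes_RY$. By adjunction, $\Hom_{A_R}(T,A_R\otimes_RW)$ is contractible. Both $(x,y)T$ and $T/(x,y)T$ are nonempty direct sums of shifts of $X$. Hence $T$ is acyclic and not contractible. Thus $T$ is totally acyclic and $A_R\sGP\neq0$, so (2) fails.
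\end{proof}

\section{An example: the failure of cancellation}

We return to a field $k$ and show that the projective summands in Theorems \ref{thm:syz} and \ref{thm:main} are needed. The construction is modelled on Milnor patching. The lemma below is a special case of the theory of coproducts in \cite{Ber}; we prove it by the leading-term method familiar from Cohn's weak algorithm.

\begin{lem}\label{lem:units}
Every unit of $C=k\langle x,y\rangle/(x^2)$ lies in $k^\times+\mathfrak n$, where $\mathfrak n=kx+xCx$.
\end{lem}

\begin{proof}
Since $\mathfrak n^2=0$, the set $k^\times+\mathfrak n$ is a group. Let $u$ be a unit. We use induction on its degree $d$, and may assume $d>0$. Identify $C$ with the span of the words avoiding $x^2$ in the free algebra, and denote top homogeneous components by a bar.

Write $u^{-1}=v_1x+v_2$, where no word of $v_1$ or $v_2$ ends in $x$. Then $v_2\neq0$, since it contains the constant term. Let $w=xu$, computed in $C$. The identity $v_1w+v_2u=1$ holds in the free algebra, because these products create no $x^2$. Hence $\bar v_1\bar w=-\bar v_2\bar u\neq0$ there.

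Suppose that $\deg w=d+1$. Then $\deg v_2=\deg v_1+1$. The letter in position $\deg v_2$ is $x$ in all words on the left side and $y$ in all words on the right side, which is absurd. So $\deg w\leq d$, and all words of $\bar u$ begin with $x$. Comparing the terms which begin with a fixed word of $\bar v_2$, we get $\bar u=c\bar w$ for a homogeneous element $c$. Either $c$ is a scalar or all its words begin with $x$, so $cx\in\mathfrak n$. The unit $(1-cx)u=u-cw$ has degree less than $d$, and the induction applies.
\end{proof}

\begin{prop}\label{prop:counter}
The following statements hold over any field.
\begin{enumerate}
\item Over $B=k\langle x,y\rangle/(x^2y^2)$ there is a non-free module $K$ with $K\oplus B\simeq B^2$. It is not isomorphic to a direct sum of modules $Bp$ with $p$ a path.
\item Over $A=k\langle x,y,z\rangle/(z^2,\,xzxzyzy)$ there is an indecomposable non-projective module $M\in A\Gp$ which is not isomorphic to $Ap$ for any path $p$.
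\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $K$ be the kernel of
\[
h\colon B^2\longrightarrow B,\qquad(a,b)\longmapsto a(1-x)-b(1-y).
\]
The identity $(1+x)(1-x)+x^2(1+y)(1-y)=1$ shows that $h$ is a split epimorphism. So $K\oplus B\simeq B^2$, and the formation of $K$ commutes with base change.

Suppose that $K$ is free. Base change to $k$ shows that its rank is one. Let $(a,b)$ be a basis. Over $B/(x^2)$, the kernel of $h$ also has the basis $((1-y)(1+x),1)$, so $b$ becomes a unit in $B/(x^2)$. Similarly $a$ becomes a unit in $B/(y^2)$. The homomorphism $B\to M_2(k[\xi])$ with $x\mapsto E_{12}$ and $y\mapsto\xi E_{21}$ factors through both quotients. By Lemma \ref{lem:units}, it turns $a(1-x)=b(1-y)$ into
\[
\begin{pmatrix}\mu&0\\ g'&\mu\end{pmatrix}\begin{pmatrix}1&-1\\0&1\end{pmatrix}=\begin{pmatrix}\lambda&g\\0&\lambda\end{pmatrix}\begin{pmatrix}1&0\\-\xi&1\end{pmatrix}
\]
with $\lambda,\mu\in k^\times$ and $g,g'\in k[\xi]$. The first row gives $g=-\mu$ and $\mu=\lambda+\mu\xi$, a contradiction. For the last assertion, note that a projective module $Bp$ is free, by \eqref{eq:syz} and Lemmas \ref{lem:ext} and \ref{lem:unique}.

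(2) The pair $(z,z)$ is perfect. Let $\Gamma\subseteq A$ be the unital subalgebra generated by the elements $wz$, where $w$ is a nontrivial word in $x,y$. By Lemma \ref{lem:hom}, right multiplication identifies $\Gamma$ with $\operatorname{End}_A(Az)^{\rm op}$. The elements $xz$ and $yz$ generate a copy of $B$ in $\Gamma$. Killing the generators $wz$ with $|w|\geq2$ gives a retraction $\Gamma\to B$.

Put $M=Az\otimes_BK$. Then $M\oplus Az\simeq(Az)^2$. By Theorem \ref{thm:main}, $M\in A\Gp$ and $M\sim Az$, so $M$ is not projective. Let $J$ be the arrow ideal. The space $M/JM$ is one-dimensional. A nonzero submodule $X$ of a free module satisfies $X\neq JX$, as one sees from the terms of lowest degree. Hence $M$ is indecomposable.

Suppose that $M\simeq Ap$. By Lemma \ref{lem:ext}, $\LL(p)=\{q\}$ with $q$ left perfect. Taking syzygies in $M\sim Az$ gives $Aq\sim Az$, so $q=z$ by Lemma \ref{lem:unique}. Therefore $M\simeq A/Az\simeq Az$. It follows that $\Gamma\otimes_BK\simeq\Hom_A(Az,M)$ is a free $\Gamma$-module. Base change along the retraction shows that $K$ is free, contradicting (1).
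\end{proof}

\end{document}
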